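\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\mathbf n}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Sph}{{\mathbf S}}
\newcommand{\e}{{\mathrm e}}

\begin{document}

\title[Width and the extinction time of Ricci flow]{Growth of width and the extinction time of Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about how long the Ricci flow on a $3$-manifold can last, given its initial width. We first improve both constants in the differential inequality that Colding and Minicozzi proved for the width, and with them the exponent in the resulting bound for the extinction time. We then give examples showing that the new exponent is close to the best possible.

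The width $W$ of a closed $3$-manifold is the min-max area of sweepouts by $2$-spheres in a non-trivial homotopy class. Colding and Minicozzi, \cite{CM1}, \cite{CM2}, showed that under the Ricci flow
\begin{equation}\label{e:cm}
 \frac{d}{dt}\,W\le -4\pi+\frac{3}{4(t+C)}\,W\, .
\end{equation}
If the initial scalar curvature is at least $-6$, then one can take $C=1/4$, and \eqref{e:cm} bounds the time of existence $T$ by a multiple of $(1+W)^4$, where $W$ is the initial width. The fourth power comes from the constant $3/4$. We show the following (see Theorem \ref{t:main}, Corollary \ref{c:time} and Theorem \ref{t:sym} below):

\vskip2mm
\noindent\hskip.04\textwidth\parbox{.92\textwidth}{In \eqref{e:cm} with $C=0$, the constants $4\pi$ and $3/4$ can be replaced simultaneously by $15.27\ldots$ and $\e-2=0.718\ldots$, but no number below $1/\sqrt2=0.707\ldots$ can replace $3/4$. The best exponent in the bound for $T$ lies between $2+\sqrt2=3.414\ldots$ and $1/(3-\e)=3.549\ldots$. For rotationally symmetric metrics on $\Sph^2\times\Sph^1$ it is exactly $2+\sqrt2$.}
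\vskip2mm

\noindent If one allows a larger second constant, then $4\pi$ can be replaced by any number less than $8\pi$, and by no number greater than $8\pi$. We expect that $2+\sqrt2$ is the best exponent for general metrics, but we have not been able to close the gap.

The use of minimal surfaces to control the Ricci flow goes back to Hamilton, \cite{Ha2}, \cite{Ha3}. Finite extinction was proven by Perelman, \cite{Pe2}, with families of disks, and in \cite{CM1} with families of spheres. These arguments, and the later area estimates of Bamler, \cite{Ba}, combine the Gauss-Bonnet theorem with the lower bound for the scalar curvature. As far as we know, the constants that this gives have not been improved for general initial metrics.\footnote{For the relation between width and Ricci flow in positive curvature, see \cite{MN} and \cite{BM}.}

The reason that there is room for improvement is that the scalar curvature bound is attained by hyperbolic metrics, and these contain no minimal spheres. To exploit this, we give the Gauss-Bonnet term a larger weight. What remains is a combination $\theta\lambda+\mu+\nu$ of the principal sectional curvatures $\lambda\ge\mu\ge\nu$, with $\theta<1$. We bound it from below by a new pinching estimate in the spirit of Hamilton and Ivey, \cite{Ha2}, \cite{Iv}, \cite{Ha3}. That nonnegativity of such combinations is preserved is known; see Chen, Xu and Zhang, \cite{CXZ}. We need instead a lower bound of order $1/t$ with a good constant. We get it by proving the bounds for a whole interval of $\theta$'s at once. The existence theory for good sweepouts, and the way it is used to differentiate the width, are taken from \cite{CM2}.

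\section{Width and extinction time}

\subsection{Width}

Let $M$ be a closed Riemannian manifold. As in \cite{CM2}, a \emph{sweepout} is a continuous path $s\to\sigma_s$ from $[0,1]$ to $C^0\cap W^{1,2}(\Sph^2,M)$ with $\sigma_0$ and $\sigma_1$ constant. It induces a map from $\Sph^3$ to $M$, and we call it \emph{non-trivial} if this map is not null-homotopic. Let $\Omega_\beta$ be the set of sweepouts that are homotopic to $\beta$ through sweepouts, and set
\begin{equation}
 W=W(\beta,g)=\inf_{\sigma\in\Omega_\beta}\,\max_{s\in[0,1]}\,\Area_g(\sigma_s)\, .
\end{equation}
It is shown in \cite{CM2} that using energy in place of area gives the same number. We will use the following result from that paper.

\begin{Thm}\label{t:good}
\cite{CM2}. If $\beta$ is non-trivial, then $W>0$, and there are $\gamma^j\in\Omega_\beta$ with $\max_s\Area(\gamma^j_s)\to W$ that have the following property. Whenever $j_i\to\infty$ and $\Area(\gamma^{j_i}_{s_i})\to W$, a subsequence of the maps $\gamma^{j_i}_{s_i}$ converges in the varifold sense to a finite collection of harmonic maps from $\Sph^2$ to $M$.
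\end{Thm}

Varifold convergence means that the integral, with respect to area, of every continuous function of the tangent plane converges. Recall also that a non-constant harmonic map from $\Sph^2$ is a branched minimal immersion, \cite{SaU}.

\subsection{Extinction time}

From now on $M$ is $3$-dimensional and $g(t)$ solves $\partial_tg=-2\Ric$. Unless surgery is mentioned, the flow is smooth and $[0,T)$ is its maximal interval of existence. The function $W(t)=W(\beta,g(t))$ is locally Lipschitz, and upper bounds for its derivative refer to the limsup of forward difference quotients.

Our constants are given by explicit functions of a parameter $x\ge0$. Set
\begin{equation}\label{e:defs}
 E(x)=\frac{\e^x-1-x}{x^2}\, ,\quad \Lambda=\frac{x-1}{2}\,E\, ,\quad
 \theta=\frac{E'}{\Lambda'}\, ,\quad c=E-\theta\,\Lambda\, .
\end{equation}
By Lemma \ref{l:calc} below, $\theta$ decreases from $1$ to $0$ as $x$ goes from $0$ to $\infty$, and $c$ has its minimum at $x=1$. The two values that matter most are
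\begin{equation}\label{e:values}
 \theta(0)=1\, ,\ \ c(0)=\frac34\, ,\qquad
 \theta(1)=\frac{2}{\e-2}-2=0.784\ldots\, ,\ \ c(1)=\e-2\, .
\end{equation}

\begin{Thm}\label{t:main}
Let $g(t)$ be a Ricci flow on a closed $3$-manifold with a non-trivial sweepout $\beta$. Let $C=0$, or let $C>0$ be such that the sectional curvature of $g(0)$ is at least $-1/(4C)$. Then for $0<t<T$
\begin{equation}\label{e:main}
 \frac{d}{dt}\,W\le-4\pi\left(4-\frac{2}{\e-2}\right)+\frac{\e-2}{t+C}\,W\, .
\end{equation}
More generally, for every $x\ge0$,
\begin{equation}\label{e:family}
 \frac{d}{dt}\,W\le-4\pi\,(2-\theta(x))+\frac{c(x)}{t+C}\,W\, .
\end{equation}
\end{Thm}

Non-trivial sweepouts exist whenever $\pi_3(M)\ne0$, and so in particular on the orientable prime non-aspherical manifolds considered in \cite{CM1}, \cite{CM2}. The case $x=0$ of \eqref{e:family} is \eqref{e:cm} and the case $x=1$ is \eqref{e:main}.

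If the scalar curvature satisfies $R\ge-6$ at time zero, then integrating \eqref{e:cm} gives $1+4T\le(1+W(0)/4\pi)^4$. Under the same hypothesis, we get a smaller power.

\begin{Cor}\label{c:time}
Let $M^3$ be closed, let $\beta$ be non-trivial, and suppose that $g(0)$ has $R\ge-6$. Then
\begin{equation}\label{e:time}
 T\le\left(1+\frac{W(0)}{16}\right)^{\frac{1}{3-\e}}\, .
\end{equation}
If $M$ is a homotopy $3$-sphere, then the same bound holds for the extinction time of the Ricci flow with surgery.
\end{Cor}

\subsection{Limits on the constants}

Consider the rotationally symmetric metrics
\begin{equation}\label{e:warp}
 g=ds^2+w(s)^2\,g_{\Sph^2}
\end{equation}
on $\Sph^2\times\Sph^1$, where the circle may have any length. Fix a sweepout $\beta_0$ of the unit $2$-sphere in the class of the Hopf map, and let $\omega>0$ be its width. Placing $\beta_0$ in one of the fibers gives a non-trivial sweepout $\beta$ of $\Sph^2\times\Sph^1$. The next theorem, proven in Section \ref{s:sym}, finds the exact exponent for these metrics.

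\begin{Thm}\label{t:sym}
With this choice of $\beta$:
\begin{enumerate}
\item There is a universal $C_0$ so that the flow from any metric \eqref{e:warp} with $R\ge-6$ has $T\le C_0\,(1+W(0))^{2+\sqrt2}$.
\item For each $W_0>30\,\omega$ there is a metric \eqref{e:warp} with width $W_0$ and sectional curvatures in $[-1,1]$ whose flow is smooth on $[0,t_1]$, where
\[
 t_1=\left(\frac{W_0}{30\,\omega}\right)^{2+\sqrt2}-1\, .
\]
On this interval $W(t)\ge\frac12\,W_0\,(1+t)^{1/\sqrt2}$.
\end{enumerate}
\end{Thm}

Thus the exponent in \eqref{e:time} cannot be lowered below $2+\sqrt2$, even with a two-sided curvature bound. Likewise, $\e-2$ in \eqref{e:main} cannot be replaced by any $k<1/\sqrt2$. Otherwise these examples would have $W(t_1)\le t_1^k\,W(1)\le5^{3/4}\,t_1^k\,W_0$, by \eqref{e:cm} on $[0,1]$, and this fails for large $W_0$. We do not know whether there are such examples on $\Sph^3$.

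\begin{Rem}
As $x\to\infty$, the first constant in \eqref{e:family} tends to $8\pi$, and this cannot be exceeded. Namely, suppose that $W'\le-a+k\,W/t$ for all Ricci flows on $\Sph^3$, with $a$ and $k$ fixed and $\beta$ of degree one. Apply this to Perelman's rotationally symmetric ancient solution, \cite{Pe1}, started at earlier and earlier times. We get $W'\le-a$, so $W(t)\ge a|t|$ for $t<0$. However, by Section 3 of \cite{ABDS}, the largest sphere of symmetry has radius $(1+o(1))\sqrt{2|t|}$ as $t\to-\infty$. Sweeping out by the spheres of symmetry gives $W(t)\le(8\pi+o(1))|t|$, and hence $a\le8\pi$.
\end{Rem}

\subsection{The pinching estimate}

Let $P=\frac R2\,g-\Ric$. For a unit vector $\nn$, the number $P(\nn,\nn)$ is the sectional curvature of the plane $\nn^\perp$. We write $\lambda\ge\mu\ge\nu$ for the eigenvalues of $P$, so that $\Tr P=\lambda+\mu+\nu=R/2$. For $0\le\theta\le1$ we have
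\begin{equation}\label{e:min}
 \theta\lambda+\mu+\nu=\min_{|\nn|=1}\,\left[\Tr P-(1-\theta)\,P(\nn,\nn)\right]\, .
\end{equation}
The new ingredient in Theorem \ref{t:main} is the following estimate, which is proven in Section \ref{s:pinch}.

\begin{Thm}\label{t:pinch}
Let $g(t)$ be a Ricci flow on a closed $3$-manifold and fix $X,C\ge0$. If
\begin{equation}\label{e:pinch}
 \theta(x)\,\lambda+\mu+\nu\ge-\frac{c(x)}{t+C}\quad\text{ for all }x\in[0,X]
\end{equation}
holds on $M$ at a time $t_0$ with $t_0+C>0$, then it holds at all later times. Moreover, if $C$ is as in Theorem \ref{t:main}, then \eqref{e:pinch} holds for all $X$ and all $t\in(0,T)$.
\end{Thm}

When $X=0$ this is the usual bound $R\ge-\frac{3}{2(t+C)}$.

\subsection{Differentiating the width}

We next turn a lower bound for $\theta\lambda+\mu+\nu$ into an upper bound for $W'$. If $f:\Sph^2\to M$ is a $W^{1,2}$ map, with unit normal $\nn$ where its Jacobian is non-zero, then
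\begin{equation}\label{e:phi}
 \frac{d}{dt}\Area_{g(t)}(f)=-\int_f\left[R-\Ric(\nn,\nn)\right]
 =-\int_f\left[\Tr P+P(\nn,\nn)\right]\equiv\Phi(f)\, .
\end{equation}

\begin{Pro}\label{p:width}
Suppose that $\beta$ is non-trivial and that $\theta\lambda+\mu+\nu\ge-k$ on $M$ at time $t_0$, for constants $\theta\in[0,1]$ and $k$. Then at time $t_0$
\begin{equation}
 \frac{d}{dt}\,W\le-4\pi\,(2-\theta)+k\,W\, .
\end{equation}
\end{Pro}

\begin{proof}
Quantities without a time label are taken at $t_0$. Set $D=-4\pi(2-\theta)+kW$.

Suppose first that $\Sigma$ is a branched minimal $2$-sphere. The Gauss equation gives $P(\nn,\nn)\ge K_\Sigma$, and the Gauss-Bonnet theorem with branch points gives $\int_\Sigma K_\Sigma\ge4\pi$. By \eqref{e:min},
\[
 \Tr P+P(\nn,\nn)\ge-k+(2-\theta)\,P(\nn,\nn)\, ,
\]
and therefore
\begin{equation}\label{e:sphere}
 \Phi(\Sigma)\le-4\pi\,(2-\theta)+k\,\Area(\Sigma)\, .
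\end{equation}

Let $\gamma^j$ be given by Theorem \ref{t:good} for $g(t_0)$ and fix $\epsilon>0$. We claim that there is $\delta>0$ so that for all large $j$
\begin{equation}\label{e:claim}
 \Area(\gamma^j_s)>W-\delta\quad\text{ implies }\quad\Phi(\gamma^j_s)\le D+\epsilon\, .
\end{equation}
If not, then there are slices with $\Phi>D+\epsilon$ that converge as varifolds to a collection of harmonic maps of total area $W$. Since $W>0$, at least one of these maps is non-constant. Summing \eqref{e:sphere} over the non-constant ones shows that the limit has $\Phi\le D$. This is a contradiction, since $\Phi$ is continuous under varifold convergence.

For large $j$ all slices have area at most $W+1$. Taylor expansion of the area element then gives $\tilde C$, independent of $j$ and $s$, so that $|\Phi(\gamma^j_s)|\le\tilde C$ and, for small $\eta>0$,
\[
 \Area_{g(t_0+\eta)}(\gamma^j_s)\le\Area(\gamma^j_s)+\eta\,\Phi(\gamma^j_s)+\tilde C\,\eta^2\, .
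\]
Take $\eta$ so small that $\eta\,(\tilde C+|D|)\le\delta$. Use \eqref{e:claim} on the slices with area greater than $W-\delta$, and use $|\Phi|\le\tilde C$ on the others. This gives
\[
 W(t_0+\eta)\le\max_s\Area(\gamma^j_s)+\eta\,(D+\epsilon)+\tilde C\,\eta^2\, .
\]
Now let $j\to\infty$, then $\eta\to0$, and then $\epsilon\to0$.
\end{proof}

\begin{proof}
(of Theorem \ref{t:main}.) Apply Proposition \ref{p:width} with $\theta=\theta(x)$ and $k=c(x)/(t+C)$. Its hypothesis is given by Theorem \ref{t:pinch}.
\end{proof}

\subsection{Integrating the inequality}

The part of Corollary \ref{c:time} that concerns surgery uses three properties of Perelman's construction, with the surgery parameter taken sufficiently small. They can be found in Sections 4 and 5 of \cite{Pe1} and in 1.3 and 1.4 of \cite{Pe2}; see \cite{MT} for a detailed account.
\begin{enumerate}
\item[(S1)] The surgery times are discrete. Between them, the flow is a smooth flow on a closed manifold.
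\item[(S2)] At a surgery time, the new metric is the limit of the earlier ones, except on regions that after scaling are $C^2$-close to part of the standard cap. The cap has nonnegative sectional curvature and uniformly positive scalar curvature, so on these regions $\lambda>0$ and $\nu\ge-\lambda/3$.
\item[(S3)] If $M$ is a homotopy sphere, then so is each later component. Given $\xi>0$ and a component just after a surgery, there is a $(1+\xi)$-Lipschitz homotopy equivalence to it from the component that it came from, at any sufficiently close earlier time.
\end{enumerate}
After an approximation, we may take the maps in (S3) to be smooth.

\begin{proof}
(of Corollary \ref{c:time}.) Set $k=\e-2$ and $a=4\pi(2-\theta(1))$. We use \eqref{e:pinch} twice: with $(X,C)=(0,1/4)$, where it holds initially since $R\ge-6$, and with $(X,C)=(1,0)$. By Proposition \ref{p:width}, the two functions
\begin{equation}\label{e:mono}
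 (1+4t)^{-3/4}\,W(t)\quad\text{ and }\quad t^{-k}\,W(t)+\frac{a}{1-k}\,t^{1-k}
\end{equation}
are non-increasing. If the flow exists at a time $t>1$, then $W(t)\ge0$ gives
\[
 \frac{a}{1-k}\,\left(t^{1-k}-1\right)\le W(1)\le5^{3/4}\,W(0)\, .
\]
Since $5^{3/4}<3.35$, $1-k<0.282$ and $a>15.2$, we have $5^{3/4}(1-k)/a<1/16$. This proves \eqref{e:time}.

Suppose next that $M$ is a homotopy sphere and the flow has surgeries. For $x\in[0,1]$ we have $\theta(x)>2/3$, so $\theta(x)\lambda+\mu+\nu>0$ on the regions in (S2). Hence both cases of \eqref{e:pinch} survive each surgery, and Theorem \ref{t:pinch} carries them on to the next one.

If the flow is non-empty at some time $t>1$, then choose a component at that time and follow it back to time zero. At each time, let $\overline W\ge0$ be the infimum of the widths of all non-trivial sweepouts of this component. With $\overline W$ in place of $W$, the functions \eqref{e:mono} are non-increasing between surgeries, being infima of non-increasing functions. At a surgery time, $\overline W$ is at most the liminf of its earlier values, as one sees by composing sweepouts with the maps in (S3). By (S1), the functions \eqref{e:mono} are non-increasing throughout. Since $\overline W(0)\le W(0)$, we conclude as before.
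\end{proof}

\section{The proof of the pinching estimate}\label{s:pinch}

\subsection{Where the constants come from}

Set $\Box=\partial_t-\Delta$. In Uhlenbeck's moving frames, the curvature satisfies
\begin{equation}\label{e:P}
 \Box P=2\,(P^2+P^{\#})\, ,
\end{equation}
where $P^2+P^\#$ has the same eigenvectors as $P$, with eigenvalues $\lambda^2+\mu\nu$, $\mu^2+\lambda\nu$ and $\nu^2+\lambda\mu$; see \cite{Ha1}. Dropping the Laplacian gives Hamilton's ODE. One checks that it has the solution
\begin{equation}\label{e:ode}
 \lambda=\frac{\Lambda(x)}{t}\, ,\qquad\mu=\nu=-\frac{E(x)}{2t}\, ,\qquad
 t=1-(1+x)\,\e^{-x}\, .
\end{equation}
As $t\to0$, this solution is asymptotic to the hyperbolic one, whose eigenvalues are all $-1/(4t)$. The inequalities \eqref{e:pinch} are given by the tangent lines to the curve $(t\lambda,\,t\mu+t\nu)=(\Lambda,-E)$. This curve crosses $\lambda=0$ at $x=1$, where $E=\e-2$.

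The next lemma collects what we need about these functions; it is proven in Appendix \ref{a:calc}. Define the convex quadratic polynomial
\begin{equation}\label{e:Q}
 Q_x(z)=\frac{2+\theta(x)}{2}\,\big(c(x)+\theta(x)\,z\big)^2-2\,c(x)\,z-c(x)\, .
\end{equation}

\begin{Lem}\label{l:calc}
On $[0,\infty)$ the following hold:
\begin{enumerate}
\item $\Lambda'>0$ and $\theta'<0$. Moreover, $\theta(0)=1$ and $\theta(x)\to0$ as $x\to\infty$.
\item $c'=-\Lambda\,\theta'$. Consequently, $c\ge\e-2$ and $4c\ge2+\theta$.
\item $Q_x(\Lambda(x))=0$ and $Q_x'(\Lambda(x))=-x\,\theta'(x)\,E(x)$.
\end{enumerate}
\end{Lem}

\subsection{The maximum principle}

The idea is to treat $x$ as an additional variable. At a first point where \eqref{e:pinch} fails, minimizing in $x$ tells us where $\lambda$ is.

\begin{proof}
(of Theorem \ref{t:pinch}.) Set $\tau=t+C$ and
\[
 F=\theta(x)\,\lambda+\mu+\nu+\frac{c(x)}{\tau}\, .
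\]
Fix $t_1\in(t_0,T)$ and choose $N$ so that on $M\times[t_0,t_1]\times[0,X]$
\begin{equation}\label{e:N}
 2\lambda-(2+\theta)\left(\frac c\tau+\theta\lambda\right)<N\, .
\end{equation}
It suffices to show that $F+\epsilon\,\e^{Nt}>0$ on this set for every $\epsilon>0$. If not, then there is a first time $t>t_0$ at which $F+\epsilon\,\e^{Nt}$ vanishes, say at $y\in M$ and $x\in[0,X]$.

\vskip1mm\noindent{\bf Step 1: Minimizing in $x$.} We claim that at this point
\begin{equation}\label{e:Qpos}
 Q_x(\tau\lambda)\ge0\, .
\end{equation}
By convexity and Lemma \ref{l:calc},
\[
 Q_x(\tau\lambda)\ge-x\,\theta'\,E\,(\tau\lambda-\Lambda)=-x\,\tau\,E\,\partial_xF\, ,
\]
where the equality used $c'=-\Lambda\theta'$. Since $x$ minimizes $F(y,t,\cdot)$ on $[0,X]$, either $x=0$ or $\partial_xF\le0$. This gives \eqref{e:Qpos} in both cases.

\vskip1mm\noindent{\bf Step 2: Minimizing in space.} Now keep $x$ fixed. Let $V$ be a unit eigenvector for $\lambda$ at $(y,t)$. Extend it by parallel transport along radial geodesics, and keep it constant in time in the moving frames. By \eqref{e:min}, the smooth function
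\[
 \tilde F=\Tr P-(1-\theta)\,P(V,V)+\frac c\tau
\]
is at least $F$, with equality at $(y,t)$. Hence $\Box(\tilde F+\epsilon\,\e^{Nt})\le0$ there; that is,
\begin{equation}\label{e:first}
 \Box\tilde F\le NF\, .
\end{equation}
On the other hand, \eqref{e:P} gives at $(y,t)$
\[
 \Box\tilde F=2\lambda\,(\theta\lambda+\mu+\nu)+2\,(\mu^2+\nu^2+\theta\mu\nu)-\frac{c}{\tau^2}\, .
\]
We have
\[
 \mu^2+\nu^2+\theta\mu\nu=\frac{2+\theta}{4}\,(\mu+\nu)^2+\frac{2-\theta}{4}\,(\mu-\nu)^2
\]
and $\mu+\nu=F-(c/\tau+\theta\lambda)$. Discarding the terms in $(\mu-\nu)^2$ and $F^2$, we get
\[
 \Box\tilde F\ge\frac{Q_x(\tau\lambda)}{\tau^2}
 +\left[2\lambda-(2+\theta)\left(\frac c\tau+\theta\lambda\right)\right]F>NF\, .
\]
The last inequality used \eqref{e:Qpos}, \eqref{e:N} and $F<0$. This contradicts \eqref{e:first} and proves the first claim.

\vskip1mm\noindent{\bf Step 3: The initial condition.} If $C=0$, then \eqref{e:pinch} holds for all small $t>0$, because $c\ge\e-2$ and the curvature is bounded near time zero. If $C>0$ and $\nu\ge-1/(4C)$ at time zero, then \eqref{e:pinch} holds at time zero because $4c\ge2+\theta$.
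\end{proof}

\begin{Rem}
The constant $\e-2$ is the best that Hamilton's ODE can give. Suppose that $\mathcal K$ is a closed set of curvature operators containing a neighborhood of $0$, and that the ODE preserves the condition $tP\in\mathcal K$. If $P(t)$ is the solution \eqref{e:ode}, then $t\,P(t+\epsilon)$ lies in $\mathcal K$ for small $t>0$, and so for as long as it is defined. Letting $\epsilon\to0$ and taking $x=1$, we see that $\mathcal K$ contains an operator with $\lambda=0$ and $\mu+\nu=-(\e-2)$. Hence no bound $\theta\lambda+\mu+\nu\ge-k/t$ with $k<\e-2$ follows from a condition of this kind.
\end{Rem}

\section{Rotationally symmetric flows}\label{s:sym}

\subsection{A scalar equation}

The Ricci flow preserves the form \eqref{e:warp}. As usual, $\partial_s$ is the derivative with respect to arclength on the circle at the given time, and $\partial_t$ is taken at a fixed point of the manifold. Set
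\[
 h=\frac{w_s}{w}\, ,\qquad p=h_s\, ,\qquad K=\frac1{w^2}\, ,\qquad A(t)=\min w^2\, .
\]
The principal sectional curvatures are $K-h^2$ and, twice, $-p-h^2$.

The width is given by
\begin{equation}\label{e:WA}
 W=\omega\,A\, .
\end{equation}
Indeed, any sweepout in $\Omega_{\beta_0}$ can be placed in the smallest fiber, so $W\le\omega A$. Conversely, projection to the unit sphere takes $\Omega_\beta$ to $\Omega_{\beta_0}$ and multiplies areas by at most $1/A$.

The flow equations are (cf. \cite{AK})
\[
 w_t=w_{ss}-\frac{1-w_s^2}{w}\, ,\qquad[\partial_t,\partial_s]=-2\,(p+h^2)\,\partial_s\, .
\]
On functions $\psi$ of $s$ and $t$ we have $\Delta\psi=\psi_{ss}+2h\psi_s$, and hence $\Box(\psi_s)=(\Box\psi)_s-2h^2\psi_s$. Starting from $\Box\log w=-K$ and using $K_s=-2hK$, we get $\Box h=2hK-2h^3$ and
\begin{equation}\label{e:evol}
\begin{aligned}
 \Box w&=-(K+h^2)\,w\, ,&\qquad\Box h^2&=4h^2(K-h^2)-2p^2\, ,\\
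 \Box K&=2K^2-4h^2K\, ,&\qquad\Box p&=(2K-8h^2)\,p-4h^2K\, .
\end{aligned}
\end{equation}
Both parts of Theorem \ref{t:sym} come from one combination of these quantities. Set
\begin{equation}
 \alpha=\frac1{\sqrt2}\, ,\qquad\kappa=1-\alpha=\frac1{2+\sqrt2}\, ,\qquad v=p+\sqrt2\,h^2-\kappa\,K\, .
\end{equation}

\begin{Lem}\label{l:v}
We have
\begin{equation}\label{e:v}
 \Box v=G(v)\equiv-2\sqrt2\,v^2+(6-4\sqrt2)\,K\,v-(3\sqrt2-4)\,K^2\, .
\end{equation}
Moreover, $A$ is locally Lipschitz and, for almost every $t$, at each minimum point of $w$
\begin{equation}\label{e:A}
 (\log A)'=2v-\sqrt2\,K=-K-\frac R2\, .
\end{equation}
\end{Lem}

\begin{proof}
Set $u=p+\sqrt2\,h^2$. By \eqref{e:evol},
\[
 \Box u=-2\sqrt2\,u^2+2Ku-4\kappa\,h^2K\, .
\]
Subtracting $\kappa\,\Box K$ cancels the last term and leaves $\Box v=-2\sqrt2\,(v+\kappa K)^2+2Kv$, which is \eqref{e:v}.

At a time where $A$ is differentiable, $A'$ equals $\partial_tw^2$ at each minimum point of $w$. At such a point $h=0$, so $\partial_t\log w^2=2p-2K$, $v=p-\kappa K$ and $R=2K-4p$. This gives \eqref{e:A}.
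\end{proof}

We will use that $0<6-4\sqrt2<1$ and $0<3\sqrt2-4<1/4$.

To see where the exponent comes from, think of a very large fiber as being flat, so that $K=0$. Then $v=1/(2\sqrt2\,t)$ solves \eqref{e:v}, and \eqref{e:A} gives $A\approx A(1)\,t^{1/\sqrt2}$.\footnote{The model is the self-similar flow with flat fibers and $w=t^{\alpha/2}\cosh^{\alpha}(s/\sqrt{2t})$, a neck between two hyperbolic ends. It serves only as motivation, and we do not claim that it is new. For flows and solitons with flat fibers, see \cite{LS} and \cite{Ra}.} The curvature of the fiber becomes important only when $A$ is comparable to $t$, and this happens when $t\approx A(1)^{2+\sqrt2}$.

\subsection{The upper bound}

\begin{proof}
(of (1) in Theorem \ref{t:sym}.) By Corollary \ref{c:time}, $T$ is finite, and we can assume that $T>16$. From \eqref{e:A} and $R\ge-6/(1+4t)$, we get $A'\le-1+3A/(1+4t)$. Therefore $A(1)\le5^{3/4}A(0)$ and $(t^{-3/4}A)'\le-t^{-3/4}$. Integrating the second inequality from $t$ to $T$ gives
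\begin{equation}\label{e:Alow}
 A(t)\ge4\,t^{3/4}\,(T^{1/4}-t^{1/4})\ge2\,t^{3/4}\,T^{1/4}\quad\text{ for }t\le T/16\, .
\end{equation}
Consequently, for these $t$,
\[
 I(t)\equiv\int_0^t\frac{1}{A}\le2\,(t/T)^{1/4}\le1\, .
\]
The function $\bar v=\e^{I}/(2\sqrt2\,t)$ tends to infinity as $t\to0$. Since $K\le1/A$, it satisfies
\[
 \bar v'=\frac{\bar v}{A}-\frac{\bar v}{t}\ge\frac{\bar v}{A}-2\sqrt2\,\bar v^2>G(\bar v)\, .
\]
The maximum principle gives $v\le\bar v$. Using \eqref{e:A} and $\e^I\le1+2I$, we get
\[
 (\log A)'\le\frac\alpha t\,\left(1+4\,(t/T)^{1/4}\right)\quad\text{ for almost every }t\le T/16\, .
\]
Integrating from $1$ to $T/16$ and using \eqref{e:Alow} gives
\[
 \frac T4\le A(T/16)\le\e^{8\alpha}\,T^{\alpha}\,A(1)\le\e^{8\alpha}\,5^{3/4}\,T^{\alpha}\,A(0)\, .
\]
Thus $T^\kappa$ is at most a universal multiple of $A(0)=W(0)/\omega$.
\end{proof}

\subsection{The examples}

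The examples have a neck of radius $r$ with $w=r\cosh s$, closed up very far away. We bound $v$ from below on the neck, and add a small multiple of $w$ to the barrier to take care of the rest of the manifold.

\begin{proof}
(of (2) in Theorem \ref{t:sym}.) Set $r^2=W_0/\omega>30$, and let
\[
 \tau=1+t\, ,\qquad\delta(t)=\tau^\kappa/r^2\, .
\]
Then $\delta(t_1)=1/30$. Set $B=4\,\e^{2t_1}$ and $N=6B+3$. Choose $\epsilon>0$ and then $L\ge1$ so that
\begin{equation}\label{e:eps}
 2\,\epsilon\,r\,\e^{(N+B)t_1}\le\frac1{3\,r^2\,(1+t_1)}\, ,\qquad\epsilon\,r\cosh L>B+1\, .
\end{equation}

\vskip1mm\noindent{\bf Step 1: The initial metric.} Let $q:[0,\infty)\to[-1,1]$ be smooth, with $q=1$ on $[0,L]$ and $q=-1$ on $[L+1/10,\infty)$. Solve $w''=q\,w$ with $w(0)=r$ and $w'(0)=0$. Then $w=r\cosh s$ on $[0,L]$ and $h'=q-h^2$, so $h$ stays below $1$. Since $h(L)>3/4$ and $h'\ge-2$ as long as $h\ge0$, the function $h$ is positive on $(0,L+1/10]$. After that $h'\le-1$, so $h$ has a first positive zero $\ell>L+1/10$. Near $\ell$ we have $w=w(\ell)\cos(s-\ell)$. Hence $w$ extends from $[0,\ell]$ to a smooth even function of period $2\ell$.

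This defines $g(0)$. It has $A(0)=r^2$, so its width is $W_0$ by \eqref{e:WA}. Its principal sectional curvatures $-q$ and $K-h^2$ lie in $[-1,1]$, and $h^2\le1$ and $|p|\le2$. For $|s|\le L$ we have $p=1-h^2$, so that $v\ge1-\kappa=\alpha$. Everywhere else $w\ge r\cosh L$.

\vskip1mm\noindent{\bf Step 2: Curvature bounds.} Let $J\subset[0,t_1]$ be the largest interval containing $0$ on which the flow is smooth and
\begin{equation}\label{e:boot}
 A\ge\frac12\,r^2\,\tau^\alpha\, .
\end{equation}
On $J$ we have $K\le2\delta/\tau\le1$. Applying the maximum principle to \eqref{e:evol} gives first $h^2\le1$ and then $|p|+2\le4\,\e^{2t}$. In particular, the curvature is bounded on $J$, so $J$ is closed. We also get on $J$ that
\[
 |v|\le B\quad\text{ and }\quad\Box w\ge-2w\, .
\]
By \eqref{e:A}, the first of these gives $\min w\le r\,\e^{Bt_1}$.

\vskip1mm\noindent{\bf Step 3: The barrier.} Set $\underline v=(1-\delta)/(2\sqrt2\,\tau)$. Since $\delta'=\kappa\delta/\tau$ and $\delta\le1/30$, we have on $J$
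\[
 \underline v'+2\sqrt2\,\underline v^2=-\frac{\delta\,(1+\kappa-\delta)}{2\sqrt2\,\tau^2}
 \le-\frac{\delta^2}{\tau^2}\le-\frac{K^2}{4}\, .
\]
Thus $\underline v'\le G(\underline v)$. We claim that on $J$
\begin{equation}\label{e:Y}
 Y\equiv v-\underline v+\epsilon\,\e^{Nt}\,w>0\, .
\end{equation}
At time zero this holds for $|s|\le L$ because $\underline v<\alpha$, and elsewhere by \eqref{e:eps}. At a first zero of $Y$ we would have $\Box Y\le0$ and $\underline v-v=\epsilon\,\e^{Nt}w$. However, $G$ is $6B$-Lipschitz on $[-B,B]$, so at such a point
\[
 \Box Y\ge G(v)-G(\underline v)+(N-2)\,\epsilon\,\e^{Nt}w\ge(N-2-6B)\,\epsilon\,\e^{Nt}w>0\, .
\]
This proves \eqref{e:Y}.

\vskip1mm\noindent{\bf Step 4: Growth of the neck.} Evaluate \eqref{e:Y} at a minimum point of $w$. Using \eqref{e:A}, the bounds for $K$ and $\min w$, and \eqref{e:eps}, we get almost everywhere on $J$
\[
 (\log A)'\ge\frac{\alpha\,(1-\delta)}{\tau}-\frac{2\sqrt2\,\delta}{\tau}-\frac{\delta}{3\tau}
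 \ge\frac{\alpha-4\delta}{\tau}\, .
\]
Since $\int_0^t\delta/\tau\le\delta(t)/\kappa$, it follows that
\[
 \log\frac{A}{r^2\,\tau^\alpha}\ge-\frac{4}{30\,\kappa}>-\frac12>-\log2\, .
\]
Thus \eqref{e:boot} is strict on $J$, so $J$ is also open in $[0,t_1]$. Hence $J=[0,t_1]$, and the claim follows from \eqref{e:boot} and \eqref{e:WA}.
\end{proof}

\appendix

\section{The proof of Lemma \ref{l:calc}}\label{a:calc}

The function $E=\sum_{n\ge0}x^n/(n+2)!$ and its derivatives are positive on $[0,\infty)$. Differentiating $x^2E=\e^x-1-x$ gives
\begin{equation}\label{e:Eode}
 xE'=(x-2)\,E+1\quad\text{ and }\quad xE''=(x-3)\,E'+E\, .
\end{equation}
We have $E(0)=1/2$, $E'(0)=1/6$, $E(1)=\e-2$ and $E'(1)=3-\e$, and these give \eqref{e:values}.

\begin{proof}
(of Lemma \ref{l:calc}.) To prove (1), note first that
\[
 2\Lambda'=E+(x-1)\,E'=xE'+\sum_{n\ge0}\frac{2\,x^n}{(n+3)!}>0\, .
\]
It also follows that $0<\theta\le2/(x-1)$ for $x>1$. Direct computation gives
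\begin{equation}\label{e:formulas}
 c=\frac{E^2}{2\Lambda'}\, ,\qquad2+\theta=\frac{E+xE'}{\Lambda'}\, ,\qquad
 \theta'=-\frac{2(E')^2-EE''}{2(\Lambda')^2}\, .
\end{equation}
To see that the last numerator is positive, set $Z=\e^x-1-x$. Then
\begin{align*}
 x^6\left(2(E')^2-EE''\right)&=Z^3\left(\frac{x^2}{Z}\right)''\\
 &=(x^2-4x+2)\,\e^{2x}+(x^3+x^2+4x-4)\,\e^x+2\\
 &=\sum_{n\ge2}(n-1)\left[2^{n-2}(n-8)+n^2-n+4\right]\frac{x^n}{n!}\, .
\end{align*}
The bracket is zero for $n=2,3,4,5$, equals $2$ and $14$ for $n=6$ and $7$, and is clearly positive for $n\ge8$. Dividing by $x^6$ shows that $\theta'<0$ on $[0,\infty)$.

For (2), we have $c'=E'-\theta\Lambda'-\theta'\Lambda=-\theta'\Lambda$. Since $\Lambda$ has the sign of $x-1$, the minimum of $c$ is $c(1)=\e-2$. Since $\Lambda\ge\Lambda(0)=-1/4$, we have
\[
 (4c-2-\theta)'=-\theta'\,(4\Lambda+1)\ge0\, ,
\]
and $4c-2-\theta$ vanishes at $x=0$.

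For (3), use $c+\theta\Lambda=E$, \eqref{e:formulas} and \eqref{e:Eode} to get
\[
 Q_x(\Lambda)=\frac{2+\theta}{2}\,E^2-c\,(1+2\Lambda)
 =\frac{E^2}{2\Lambda'}\,\left[E+xE'-1-(x-1)E\right]=0
\]
and
\begin{align*}
 Q_x'(\Lambda)=\theta\,(2+\theta)\,E-2c
 &=\frac{E}{2(\Lambda')^2}\,\left[2x(E')^2+(3-x)\,EE'-E^2\right]\\
 &=\frac{xE}{2(\Lambda')^2}\,\left[2(E')^2-EE''\right]=-x\,\theta'\,E\, .\qedhere
\end{align*}
\end{proof}

\end{document}
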